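\documentclass[reqno,oneside,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mu}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hits}{\triangleright}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\hS}{\widehat{S}}

\title[Quantum Partial Actions with Open Domains]{Enveloping Actions for Quantum Partial Actions with Open Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The domain of a partial Hopf action in the sense of Caenepeel and Janssen is cut out by an idempotent, so these actions only model restrictions to clopen sets. We define partial actions with arbitrary open domains for regular coamenable locally compact quantum groups; for groups they are exactly Exel's continuous partial actions. First, we determine which of them have an enveloping action. Second, we prove that all of them have one up to Morita equivalence, and that it is unique in the same sense. This is Abadie's globalization theorem for quantum groups. Third, we construct partial crossed products, and show that a separable $C^*$-algebra with an action of a compact quantum group is stably a partial crossed product of its fixed point algebra. Finally, we prove an analogue of Weil's regularization theorem for birational coactions of Hopf algebras on division algebras.
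\end{abstract}

\maketitle

\section{Introduction}

Partial actions arose from Exel's description of the $C^*$-algebras which carry an action of the circle \cite{exel94,exel97}. The basic example is the restriction of a global action to an open set, or to an ideal, and the first question of the theory is whether there are others. For locally compact groups it was settled by F. Abadie \cite{abadie}. A partial action on a $C^*$-algebra need not be a restriction, because the space obtained by gluing translates need not be Hausdorff. It is, however, always Morita equivalent to one, and the global action is unique up to Morita equivalence. The restrictions themselves were characterized by D. Ferraro \cite{ferraro} and, for unital algebras, by M. Dokuchaev and R. Exel \cite{dok}. In algebraic geometry the same question is answered by Weil's regularization theorem \cite{weil}.

S. Caenepeel and K. Janssen \cite{caen} brought partial actions to Hopf algebras. In the language of coactions, their main axiom is
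\begin{equation}\label{CJ}
(\delta\otimes\id)\delta(a)=(\delta(1)\otimes 1)\,(\id\otimes\Delta)\delta(a),
\end{equation}
and M.M.S. Alves and E. Batista proved that every partial Hopf action has an enveloping action \cite{AB}. Here the domain is the idempotent $\delta(1)\in A\otimes H$. For groups, this means that the domains are direct summands; in particular a connected group has no proper partial actions of this kind. The globalization theorem has since been extended to $C^*$-quantum groups by F. Kraken, P. Quast and T. Timmermann \cite{KQT}, and to nonunital algebras by Alves and T.L. Ferrazza \cite{AF1,AF2}. In \cite{KQT} the projection $\delta(1)$ is a multiplier, and it is shown there that for discrete groups one recovers only the partial actions on direct summands. In \cite{AF1,AF2} the (co)action still takes its values in $A$, or in $A\otimes H$. The geometric partial comodules of \cite{HV,SV} follow another route, and take a quotient of $A\otimes H$ as the domain. The theorems of Abadie and Weil, which are about open domains, are not covered by these globalization results. Our purpose is to prove them for quantum groups. The paper is arranged in the following way.

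In section 2, we keep the axiom (\ref{CJ}) but let $\delta(1)$ be any open projection in the bidual. We work with a regular coamenable locally compact quantum group. This class contains all locally compact groups, all discrete quantum groups, the duals of amenable groups and the compact quantum groups $SU_q(n)$; we do not know whether the two hypotheses can be dropped. For groups we obtain all the continuous partial actions. We then prove that an enveloping action exists if and only if $\delta$ takes values in the multiplier algebra, and that it is unique (Theorem \ref{honest}). The enveloping algebra is built as in \cite{AB,KQT}.

In section 3, we prove the main result: every partial action has a Morita enveloping action, which is unique up to equivariant Morita equivalence (Theorem \ref{main}). The idea of passing to the compact operators on the square integrable sections of the domain is Abadie's. His proof uses Fell bundles and kernels on $G\times G$, which are not available here. We show instead that the multiplicative unitary turns the axioms of a partial action into the criterion of section 2.

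In section 4, we construct the partial crossed product and prove that it is Morita equivalent to the crossed product of the Morita enveloping action (Theorem \ref{crossed}). We also extend to all compact quantum groups the kind of structure theorem with which the subject began (Corollary \ref{structure}).

In section 5, which is purely algebraic and independent of the others, the domain is a localization of $A\otimes H$. Under an Ore condition, we prove that a birational coaction on a finitely generated division algebra is a matrix fractional linear transformation. If $H$ is pointed, it comes from a comodule algebra with the same division algebra of fractions (Theorem \ref{weil}).

\section{Enveloping actions}

\subsection{Quantum groups and their actions}

We write $[X]$ for the closed linear span of $X$, $\otimes$ for the minimal tensor product and $\Mu(D)$ for the multiplier algebra of $D$. Ideals are closed, and homomorphisms of $C^*$-algebras preserve the involution.

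Let $\G=(S,\Delta)$ be a reduced locally compact quantum group \cite{KV1,KV2}. Thus $S=C_0(\G)$ acts on $L=L^2(\G)$; put $M=S''$ and $\K=\K(L)$. The regular representations are unitaries $W\in\Mu(S\otimes\K)$ and $V\in\Mu(\hS\otimes S)$, where $\hS=[(\id\otimes\omega)(V):\omega\in M_*]$ is a $C^*$-algebra and $1\otimes\hS$ commutes with $W$. They satisfy
\begin{gather*}
\Delta(x)=W^*(1\otimes x)W=V(x\otimes 1)V^*,\\
(\Delta\otimes\id)(W)=W_{13}W_{23},\qquad (\id\otimes\Delta)(V)=V_{12}V_{13}.
\end{gather*}
{\it In sections 2 to 4, $\G$ is regular and coamenable.} Regularity is used in the form
\begin{equation}\label{reg}
[(S\otimes 1)W(1\otimes\K)]=S\otimes\K,\qquad [(1\otimes S)V^*(\K\otimes 1)]=\K\otimes S.
\end{equation}
For the first identity see \cite[Proposition 3.6]{BS} and \cite[section 2]{KQT}. The second follows from it by conjugating with the flip and with the antiunitary which implements the unitary antipode. Coamenability means that $S$ has a bounded counit $\epsilon$ or, equivalently, that $M_*$ has a bounded approximate unit for the product $\omega\omega'=(\omega\otimes\omega')\Delta$ \cite{BT}. We have $(\epsilon\otimes\id)(W)=1$.

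The {\it slices} of $z$ are the elements $(\id\otimes\omega)(z)$, with $\omega$ normal. The closed span of the slices of a set is not changed if the sliced leg is multiplied by $S$ or by $\K$, on either side. For $z\in D\otimes S$, the Hahn--Banach theorem gives
\begin{equation}\label{slice}
(\id\otimes\epsilon)(z)\in[(\id\otimes\omega)(z):\omega\in M_*].
\end{equation}

An {\it action} of $\G$ on a $C^*$-algebra $B$ is a homomorphism $\beta:B\to\Mu(B\otimes S)$ with
\[
(\beta\otimes\id)\beta=(\id\otimes\Delta)\beta,\qquad [\beta(B)(1\otimes S)]=B\otimes S.
\]
We call $B$ a {\it $\G$-algebra} and write $\omega\hits b=(\id\otimes\omega)\beta(b)$. Then $B=[M_*\hits B]$, and hence $(\id\otimes\epsilon)\beta=\id$. We use the same notation for a von Neumann algebra $N=P\vt M$ with $\beta=\id\otimes\Delta$. Every $\G$-algebra $B$ embeds equivariantly in $B^{**}\vt M$, so the first two items below also apply inside $B$. The first is the computation of \cite[section 5]{BSV}.

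\begin{lemma}\label{basic}
(i) If $T\subseteq N$ is self-adjoint and $Z=[M_*\hits T]$, then $[\beta(Z)(1\otimes S)]=Z\otimes S$, and $C^*(Z)$ is a $\G$-algebra.\\
(ii) If $n\in[M_*\hits N]$, then $n\in[M_*\hits n]$.\\
(iii) If $I$ is an ideal of a $\G$-algebra $B$, then $[M_*\hits I]$ is an ideal of $B$ containing $I$.
\end{lemma}

\begin{proof}
(i) We have $\beta(\omega\hits t)=(\id\otimes\id\otimes\omega)(W_{23}^*\beta(t)_{13}W_{23})$. So $[\beta(Z)(1\otimes S)]$ is spanned by the slices, in the third leg, of
\[
[\K_3W_{23}^*\beta(T)_{13}W_{23}S_2\K_3]=[\K_3W_{23}^*S_2\,\beta(T)_{13}\K_3]=[S_2\K_3\beta(T)_{13}\K_3],
\]
where we used (\ref{reg}). These slices span $Z\otimes S$. The identity passes to products, and therefore to $C^*(Z)$.

(ii) If $(\omega_i)$ is a bounded approximate unit of $M_*$, then $\omega_i\hits n\to n$.

(iii) Slice the inclusion $\beta(I)(B\otimes S)\subseteq[\beta(IB)(1\otimes S)]$, and use (ii).
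\end{proof}

\subsection{Partial actions with open domains}

A right ideal $E$ of a $C^*$-algebra $D$ has the form $E=D\cap qD^{**}$ for a unique open projection $q\in D^{**}$, its {\it support}. The corresponding hereditary subalgebra is $E\cap E^*=[EE^*]=D\cap qD^{**}q$, and its bidual is $qD^{**}q$ (see \cite{ped}). A homomorphism from a $C^*$-algebra into a bidual will always be extended normally, under the same name.

Suppose that $\delta:A\to D^{**}$ is a homomorphism with $\delta(1)=q$ and $\delta(A)E\subseteq E$. Then $[\delta(A)E]=E$, and $\delta$ is just a nondegenerate homomorphism $A\to\Mu([EE^*])$. Consequently $\delta\otimes\id:A\otimes S\to(D\otimes S)^{**}$ is defined, and it sends $1$ to $q\otimes 1$.

\begin{defi}\label{partial}
A partial action of $\G$ on a $C^*$-algebra $A$ consists of a right ideal $E\subseteq A\otimes S$, the domain, and a homomorphism $\delta:A\to(A\otimes S)^{**}$ such that $\delta(1)$ is the support of $E$, $\delta(A)E\subseteq E$, and
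\begin{enumerate}
\item[(i)] $(\id\otimes\epsilon)\delta(a)=a$ for all $a\in A$;
\item[(ii)] $(\delta\otimes\id)\delta(a)=(\delta(1)\otimes 1)(\id\otimes\Delta)\delta(a)$ for all $a\in A$;
\item[(iii)] $(\delta\otimes\id)(E)\subseteq[(\id\otimes\Delta)\delta(A)\,(1\otimes 1\otimes S)]$.
\end{enumerate}
\end{defi}

By normality, (i) and (ii) hold for all $a\in A^{**}$. Axiom (iii) is the partial form of the density condition in the definition of an action. For groups it expresses continuity, as we now show.

Recall \cite{exel97,abadie} that a {\it continuous partial action} of a locally compact group $G$ on $A$ is given by ideals $D_g$ and isomorphisms $\alpha_g:D_{g^{-1}}\to D_g$ such that $\alpha_e=\id_A$ and $\alpha_{gh}$ extends $\alpha_g\alpha_h$. One requires that each element of $D_g$ lie on a continuous section of the family $(D_g)$, and that $(g,x)\mapsto\alpha_g(x)$ be continuous where it is defined.

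\begin{prop}\label{groups}
For $S=C_0(G)$, the partial actions of Definition \ref{partial} correspond bijectively to the continuous partial actions of $G$, by
\[
E=\{y\in C_0(G,A): y(g)\in D_g\ \forall g\},\qquad (\delta(a)y)(g)=\alpha_g\big(a\,\alpha_{g^{-1}}(y(g))\big).
\]
\end{prop}

\begin{proof}
Given $\alpha$, let $E^-$ be the ideal of $C_0(G,A)$ with fibres $D_{g^{-1}}$. The maps $\alpha_g$ define an isomorphism $\widetilde\alpha:E^-\to E$, which carries the multiplier $a\otimes 1$ to $\delta(a)$. So $\delta:A\to\Mu(E)$ is nondegenerate, and (i) is clear. As $S$ is commutative, $\Theta(a\otimes s)=(\id\otimes\Delta)\delta(a)(1\otimes 1\otimes s)$ defines a homomorphism on $A\otimes S$. Let $F$ be the ideal of $C_0(G\times G,A)$ whose fibre at $(g,h)$ is
\[
D_g\cap D_{gh}=\alpha_g(D_{g^{-1}}\cap D_h)=\alpha_{gh}(D_{h^{-1}}\cap D_{(gh)^{-1}}).
\]
An ideal is determined by its fibres. These descriptions therefore show that both sides of (ii) are nondegenerate homomorphisms $A\to\Mu(F)$, and that $(\delta\otimes\id)\widetilde\alpha$ and $\Theta$ are nondegenerate homomorphisms $E^-\to\Mu(F)$. Take an element $\alpha_{gh}(x)$ of the fibre. Under either of the first two, $a\in A$ sends it to $\alpha_{gh}(ax)$. Under either of the last two, $w\in E^-$ sends it to $\alpha_{gh}(w(h)x)$. This proves (ii), and also $(\delta\otimes\id)(E)=\Theta(E^-)$, which implies (iii).

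Conversely, given $\delta$, evaluate at $g$ to obtain $\delta_g:A^{**}\to A^{**}$, and a right ideal $D_g=E(g)$ with support $q_g=\delta_g(1)$. By (i) and (ii), $\delta_e=\id$ and $\delta_g\delta_h(a)=q_g\delta_{gh}(a)$. Taking $h=g^{-1}$ we see that $q_g$ is central, and that $\delta_g:q_{g^{-1}}A^{**}\to q_gA^{**}$ is an isomorphism with inverse $\delta_{g^{-1}}$. Thus $D_g$ is an ideal and $D_g=[\delta_g(D_{g^{-1}})D_g]$, whence
\[
\delta_{g^{-1}}(D_g)\subseteq[D_{g^{-1}}\delta_{g^{-1}}(A)]\subseteq D_{g^{-1}}.
\]
So the $\delta_g$ restrict to a partial action $\alpha$, from which $E$ and $\delta$ are recovered by the stated formulas. Evaluating (iii) at the points $(h^{-1},h)$ shows that, for $y\in E$, the function $h\mapsto\alpha_{h^{-1}}(y(h))$ is a uniform limit of functions $\sum a_is_i(h)$. It is thus continuous. Since the $\alpha_g$ are isometric, $\alpha$ is jointly continuous.
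\end{proof}

\subsection{Induced partial actions}

A group action can be restricted to any ideal. The same is now true for quantum groups, with no need for a unit in the ideal.

\begin{prop}\label{induced}
Let $A$ be an ideal of a $\G$-algebra $(B,\beta)$, with central support $z\in B^{**}$. Then $\delta(a)=(z\otimes 1)\beta(a)$ is a partial action on $A$ with domain $E=[\beta(A)(A\otimes S)]$, and $\delta(A)\subseteq\Mu(A\otimes S)$.
\end{prop}

\begin{proof}
The element $\delta(a)$ is the multiplier of $A\otimes S$ defined by $\beta(a)$. Hence $E$ has support $\delta(1)$, $\delta(A)E\subseteq E$, and (i) holds. For $x\in(A\otimes S)^{**}$ we have $(\delta\otimes\id)(x)=(z\otimes 1\otimes 1)(\beta\otimes\id)(x)$, so
\[
(\delta\otimes\id)\delta(a)=(z\otimes 1\otimes 1)(\beta(z)\otimes 1)(\id\otimes\Delta)\beta(a),
\]
which is (ii). Finally, $E\subseteq[\beta(A)\beta(B)(1\otimes S)]=[\beta(A)(1\otimes S)]$. Applying the map $(z\otimes 1\otimes 1)(\beta\otimes\id)$ to this inclusion gives (iii).
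\end{proof}

We call $\delta$ the {\it induced} partial action. For instance, the standard Podle\'s sphere \cite{podles} is a $\G$-subalgebra of $S=C(SU_q(2))$ of the form $A+\C 1$, where $A\cong\K(\ell^2)$ is the kernel of $\epsilon$. So $SU_q(2)$ acts partially on $A$, in analogy with the M\"obius action of $SU(2)$ on the plane. Since $(\epsilon\otimes\id)\Delta(a)=a$, we have $\delta(a)\notin A\otimes S$ for $a\neq 0$. This example is therefore outside the framework of \cite{KQT}.

Every nontrivial finite quantum group has a partial action which is not induced. Choose a central projection $e\neq 0,1$ in $S$ and put
\[
q_0=(e\otimes 1)\Delta(e)+((1-e)\otimes 1)\Delta(1-e).
\]
This projection commutes with $\Delta(S)$, and $q_0\neq 1$ because $\Delta(e)\neq e\otimes 1$. Let $A=C([0,1],S)$, with $\beta=\Delta$ applied pointwise. Let $q$ be the support of $E=\{y\in A\otimes S: y(0)=q_0y(0)\}$, and put $\delta(a)=q\beta(a)$. Over $(0,1]$ we have $\delta=\beta$, and over $0$ we have the direct sum of the partial actions induced on $eS$ and $(1-e)S$. So (i) and (ii) hold. If $y=\sum\beta(a_i)(1\otimes s_i)$ lies in $E$, then
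\[
(\delta\otimes\id)(y)=\sum(\id\otimes\Delta)\delta(a_i)(1\otimes 1\otimes s_i).
\]
Over $0$ this follows from $(q_0\otimes 1)(\Delta\otimes\id)(q_0)=(\id\otimes\Delta)(q_0)(\Delta\otimes\id)(q_0)$. Indeed, both sides are the projection on which the commuting projections $e\otimes 1\otimes 1$, $\Delta(e)\otimes 1$ and $(\Delta\otimes\id)\Delta(e)$ agree. Thus $\delta$ is a partial action. But $\delta(1)$ jumps at $0$, so it is not a multiplier.

\subsection{Enveloping actions}

Ferraro \cite{ferraro} characterized the induced partial actions of groups by a multiplier condition. We shall see that the necessary condition found in Proposition \ref{induced} is also sufficient.

\begin{defi}
An admissible pair $(B,I)$ is a $\G$-algebra $B$ with an ideal $I$ such that $B=[M_*\hits I]$. An enveloping action of $(A,\delta)$ is an admissible pair together with an isomorphism $A\to I$ which carries $\delta$ to the induced partial action.
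\end{defi}

The algebra $\mathrm{Hom}_k(H,A)$ of \cite{AB} is replaced by $N=A^{**}\vt M$, with $\beta=\id\otimes\Delta$. Let $\kappa:(A\otimes S)^{**}\to N$ be the normal extension of the inclusion. Put
\[
\varphi=\kappa\circ\delta:A\to N,
\]
and let $\Phi:(A\otimes S)^{**}\to N\vt M$ be the normal extension of $\varphi\otimes\id$.

\begin{lemma}\label{standard}
Suppose that $(E,\delta)$ satisfies Definition \ref{partial}, except possibly for (iii).\\
(a) $\varphi$ is injective on $A$.\\
(b) $\beta(\varphi(a))\Phi(y)=\Phi(\delta(a)y)$ for $a\in A$ and $y\in A\otimes S$.\\
(c) $(\id\otimes\epsilon)(E)=A$.\\
(d) If (iii) holds, then $\varphi(A)\subseteq[M_*\hits\varphi(A)]$.
\end{lemma}

\begin{proof}
(a) If $\varphi(a)=0$ then $\delta(a)E=0$, since $\kappa$ is injective on $A\otimes S$. So $\delta(a)=0$, and $a=0$ by (i).

(b) The normal map $(A\otimes S\otimes S)^{**}\to N\vt M$ turns $\delta\otimes\id$ into $\Phi$ and $\id\otimes\Delta$ into $\beta\kappa$. It turns (ii) into $\Phi(\delta(a))=(\varphi(1)\otimes 1)\beta(\varphi(a))$. Taking adjoints shows that the last two factors commute, and (b) follows.

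(c) The left side is a right ideal with support $(\id\otimes\epsilon)\delta(1)=1$.

(d) The map used in (b) turns (iii) into $\Phi(E)\subseteq[\beta(\varphi(A))(1\otimes S)]$. Now slice, and use (c) and (\ref{slice}).
\end{proof}

\begin{prop}\label{criterion}
Let $\delta:A\to\Mu(A\otimes S)$ be a homomorphism satisfying (i) and (ii), and suppose that $\varphi(A)$ is contained in $B=[M_*\hits\varphi(A)]$. Then $\delta$ is a partial action with domain $[\delta(A)(A\otimes S)]$, and $(B,\varphi(A))$ is an enveloping action.
\end{prop}

\begin{proof}
By Lemma \ref{standard}(b), $\beta(\varphi(A))(\varphi(A)\otimes S)\subseteq\varphi(A)\otimes S$. Slicing, we find that $\varphi(A)$ is an ideal of $C^*(B)$. By Lemma \ref{basic}(i) this is a $\G$-algebra, and by Lemma \ref{basic}(iii) it equals $B$. Lemma \ref{standard}(b) says that $\varphi$ carries $\delta$ to the induced partial action. In particular (iii) holds, by Proposition \ref{induced}.
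\end{proof}

If $\G$ is discrete then $\epsilon\in M_*$, and the hypothesis on $\varphi(A)$ is automatic. So Definition \ref{partial} includes the counital partial coactions of discrete quantum groups in \cite{KQT}. For finite $\G$, it includes the partial actions of the Hopf algebra $S^*$ in the sense of \cite{caen} which respect the involution.

\begin{teo}\label{honest}
A partial action $(A,\delta)$ has an enveloping action if and only if $\delta(A)\subseteq\Mu(A\otimes S)$. Any two enveloping actions are equivariantly isomorphic by a map which is the identity on $A$.
\end{teo}

\begin{proof}
The first assertion follows from Propositions \ref{induced} and \ref{criterion} and Lemma \ref{standard}(d). Let $(B',A)$ be an enveloping action, with action $\beta'$, and let $\pi:B'\to\Mu(A)\subseteq A^{**}$ be the canonical map. Then $\Psi=(\pi\otimes\id)\beta':B'\to N$ is equivariant and extends $\varphi$, so its image is $[M_*\hits\varphi(A)]$. Its kernel $I$ meets $A$ trivially, hence $AI=0$. Since $I$ is stable under $M_*$, Lemma \ref{basic} gives $I=[M_*\hits I]$ and
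\[
\beta'(A)(I\otimes S)\subseteq[\beta'(AI)(1\otimes S)]=0.
\]
Slicing gives $B'I=0$. So $I=0$, and $B'$ is isomorphic to the algebra of Proposition \ref{criterion}.
\end{proof}

In contrast with the algebraic case \cite{AB}, no minimality condition is needed for uniqueness.

\section{Morita enveloping actions}

Two partial actions of a group are Morita equivalent when they are complementary full corners of a partial action on a linking algebra \cite{abadie}. It is convenient to use hereditary subalgebras in place of corners. Recall that a subalgebra is {\it full} if it lies in no proper ideal.

\begin{defi}
A full subsystem of a partial action $(A_2,\delta)$ is a full hereditary subalgebra $A_1$ such that $\delta$ restricts to a partial action on $A_1$ and the support $r$ of $A_1$ satisfies $\delta(r)=\delta(1)(r\otimes 1)$. Morita equivalence of partial actions is the equivalence relation generated by isomorphisms and inclusions of full subsystems.

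A Morita enveloping action of $(A,\delta)$ is an admissible pair $(B,I)$ such that the partial action induced on $I$ is Morita equivalent to $\delta$.
\end{defi}

Similarly, two admissible pairs are {\it equivalent} if they are linked by a chain of isomorphisms and of inclusions $(B_1,I_1)\subseteq(B_2,I_2)$, where $B_1$ is a full hereditary $\G$-subalgebra of $B_2$ and $I_1=B_1\cap I_2$. The two $\G$-algebras are then equivariantly Morita equivalent, by a bimodule under which the two ideals correspond.

We begin by stabilizing. Let $(\HH,U)$ be $(L,W)$ or $(\C\oplus L,1\oplus W)$. Give the legs of $A\otimes\K(\HH)\otimes S\otimes S$ the numbers $1,0,2,3$, in this order, and put
\[
\delta_U(a\otimes k)=U_{20}\,\delta(a)_{12}\,k_0\,U_{20}^*.
\]

\begin{lemma}\label{stab}
(a) $\delta_U$ is a partial action on $A\otimes\K(\HH)$, with domain $[U_{20}E_{12}\K(\HH)_0]$. The partial actions $\delta$ and $\delta_W$ are Morita equivalent.\\
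(b) If $(B,A)$ is an enveloping action of $\delta$, then $(B\otimes\K,A\otimes\K)$ with the action $\beta_W$ is an enveloping action of $\delta_W$, and the two pairs are equivalent.
\end{lemma}

\begin{proof}
(a) The conditions on the domain and axiom (i) are immediate. Since $(\Delta\otimes\id)(U)=U_{13}U_{23}$, both sides of (ii), evaluated at $a\otimes k$, are equal to
\[
U_{20}U_{30}\;\delta(1)_{12}\,\big((\id\otimes\Delta)\delta(a)\big)_{123}\,k_0\;U_{30}^*U_{20}^*.
\]
The map $\delta_U\otimes\id$ sends the element of the domain given by $y\in E$ and $k\in\K(\HH)$ to $U_{20}U_{30}((\delta\otimes\id)(y))_{123}k_0U_{20}^*$. By (iii) for $\delta$, this lies in
\[
[U_{20}U_{30}\big((\id\otimes\Delta)\delta(A)\big)_{123}\K(\HH)_0S_3U_{20}^*].
\]
By (\ref{reg}) we may replace $\K(\HH)_0S_3$ by $\K(\HH)_0U_{30}^*S_3$, and this gives (iii) for $\delta_U$. The corners $A$ and $A\otimes\K$ of $A\otimes\K(\C\oplus L)$ are full subsystems, with partial actions $\delta$ and $\delta_W$.

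(b) By (\ref{reg}), $[\beta_U(B\otimes\K(\HH))S_2]=[U_{20}\beta(B)_{12}S_2\K(\HH)_0]=B\otimes\K(\HH)\otimes S$. So $\beta_U$ is an action, and it clearly induces $\delta_U$. Again by (\ref{reg}),
\[
[S_2\,\beta_U(A\otimes\K(\HH))S_2]=[S_2\beta(A)_{12}S_2\K(\HH)_0],
\]
and slicing shows admissibility. The two pairs are corners of the pair for $\C\oplus L$.
\end{proof}

In particular $\gamma(k)=W_{20}k_0W_{20}^*$ is an action on $\K$. Now define
\[
X=[E(1\otimes\K)]\subseteq A\otimes\K,\qquad J(A)=[XX^*]=X\cap X^*.
\]
Regard $N$ as a subalgebra of $A^{**}\vt B(L)=(A\otimes\K)^{**}$. Then $X$ is the right ideal with support $p=\varphi(1)$, and $\varphi(A)X\subseteq X$. For a group, $J(A)$ is the algebra of compact operators on the square integrable sections of $(D_g)$, which is used in \cite{abadie,ABF}. The next result is the heart of the paper.

\begin{prop}\label{key}
For every partial action $(A,\delta)$, the algebra $J(A)$ is a full subsystem of $(A\otimes\K,\delta_W)$, and it has an enveloping action.
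\end{prop}

\begin{proof}
Write $J=J(A)$. The ideal generated by $J$ contains $[X^*X]=I\otimes\K$, where $I$ is spanned by the slices of $E^*E$. By Lemma \ref{standard}(c) and (\ref{slice}), $I=A$. So $J$ is full.

Let $\theta:(A\otimes S\otimes S)^{**}\to(A\otimes\K\otimes S)^{**}$ be the normal homomorphism given by
\[
\theta(a\otimes s\otimes t)=W_{20}(a\otimes t\otimes s)W_{20}^*,
\]
where $t$ is regarded as a multiplier of $\K$. For $x\in(A\otimes S)^{**}$ and $t\in S$ we have
\[
\theta((\delta\otimes\id)(x))=\delta_W(\kappa(x)),\quad \theta((\id\otimes\Delta)(x))=\kappa(x)\otimes 1,\quad \theta(1\otimes 1\otimes t)=\gamma(t).
\]
Indeed, by normality it suffices to take $x=a\otimes t$. The first formula is then the definition of $\delta_W$, and the second is $W\Delta(t)W^*=1\otimes t$. Applying $\theta$ to axiom (ii) we get
\begin{equation}\label{inv}
\delta_W(\varphi(a))=\delta_W(1)(\varphi(a)\otimes 1),\qquad a\in A^{**}.
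\end{equation}
For $y\in E$ and $k\in\K$ we have $\delta_W(y(1\otimes k))=\theta((\delta\otimes\id)(y))\gamma(k)$. So applying $\theta$ to axiom (iii) we get
\begin{equation}\label{factor}
\delta_W(X)\subseteq[(\varphi(A)\otimes 1)\,\gamma(\K)].
\end{equation}

Since $J\subseteq X\cap X^*$ and $X^*\varphi(A)\subseteq X^*$, it follows from (\ref{factor}) that
\[
(J\otimes S)\delta_W(J)\subseteq[(X^*\otimes S)\gamma(\K)]\subseteq A\otimes\K\otimes S.
\]
By (\ref{inv}), $\delta_W(p)=\delta_W(1)(p\otimes 1)\leq p\otimes 1$. The elements on the left are therefore supported under $p\otimes 1$ on both sides, and so they belong to $J\otimes S$. Thus $\delta_W$ restricts to a homomorphism
\[
J\longrightarrow\Mu(J\otimes S).
\]
This restriction inherits (i). It also inherits (ii), because $\delta_W(p)=\delta_W(1)(p\otimes 1)$ and $p\otimes 1\otimes 1$ acts as the identity on $(\id\otimes\Delta)\delta_W(J)$.

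It remains to check the last hypothesis of Proposition \ref{criterion}. Map (\ref{factor}) into $N'=(A\otimes\K)^{**}\vt M$. There $M_*$ acts on the last leg, so its action commutes with multiplication by $\varphi(A)\otimes 1$. Moreover $\gamma(\K)=[M_*\hits\gamma(\K)]$, because $\gamma$ is an action. Hence the image $n$ of any element of $\delta_W(J)$ lies in $[M_*\hits N']$, and $n\in[M_*\hits n]$ by Lemma \ref{basic}(ii). Proposition \ref{criterion} now shows that $\delta_W$ restricts to a partial action on $J$ which has an enveloping action.
\end{proof}

We denote this enveloping action by $(B(A),J(A))$. For uniqueness we need one more lemma.

\begin{lemma}\label{her}
Let $(B_2,I_2)$ be an admissible pair and let $I_1$ be a full subsystem of $I_2$. Put $B_1=[M_*\hits I_1]$. Then $(B_1,I_1)$ is an enveloping action of $I_1$, and it is equivalent to $(B_2,I_2)$.
\end{lemma}

\begin{proof}
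By Lemma \ref{basic}, $C^*(B_1)$ is a $\G$-subalgebra containing $I_1$. Let $r$ be the support of $I_1$. For $a\in I_1$ and $x\in I_2\otimes S$ we have $\beta(a)x=\delta(a)x=(r\otimes 1)\delta(a)x$. Slicing gives
\begin{equation}\label{absorb}
B_1I_2\subseteq I_2\cap rI_2^{**}=[I_1I_2].
\end{equation}
Hence $B_1I_1\subseteq[I_1I_2I_1]=I_1$. So $I_1$ is an ideal of $C^*(B_1)$, and $C^*(B_1)=B_1$ by Lemma \ref{basic}(iii). The equality $\beta(a)x=\delta(a)x$ shows that $B_1$ induces the given partial action on $I_1$. By (\ref{absorb}), an element of $B_1\cap I_2$ is supported under $r$ on both sides, so $B_1\cap I_2=I_1$.

From (\ref{absorb}) we also get $I_1B_2B_1\subseteq[I_1I_2B_1]\subseteq I_1$. As $B_1$ and $B_2$ are $\G$-algebras,
\[
\beta(I_1)([B_2B_1]\otimes S)\subseteq[\beta(I_1B_2B_1)(1\otimes S)]\subseteq[\beta(I_1)(1\otimes S)].
\]
Slicing gives $B_1B_2B_1\subseteq B_1$, so $B_1$ is hereditary. The ideal $[B_2B_1B_2]$ is stable under $M_*$ and contains $I_2$, so it is $B_2$.
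\end{proof}

\begin{teo}\label{main}
Every partial action of a regular coamenable locally compact quantum group on a $C^*$-algebra has a Morita enveloping action, and any two are equivalent. Restriction to the ideal is a bijection from equivalence classes of admissible pairs onto Morita equivalence classes of partial actions.
\end{teo}

\begin{proof}
By Lemma \ref{stab}(a) and Proposition \ref{key}, $(B(A),J(A))$ is a Morita enveloping action of $A$. Uniqueness follows from the next two facts.

First, the class of $(B(A),J(A))$ depends only on the Morita class of $A$. Let $A_1$ be a full subsystem of $A_2$, with support $r$. Then $J(A_1)$ is the hereditary subalgebra of $J(A_2)$ with support $\varphi(r)$. It is full in $A_2\otimes\K$, hence in $J(A_2)$, and by (\ref{inv}) it is a full subsystem. Lemma \ref{her} and the uniqueness in Theorem \ref{honest} show that $(B(A_1),J(A_1))$ and $(B(A_2),J(A_2))$ are equivalent.

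Second, every admissible pair $(B,I)$ is equivalent to $(B(I),J(I))$. By Lemma \ref{stab}(b) it is equivalent to $(B\otimes\K,I\otimes\K)$. Since $J(I)$ is a full subsystem of $I\otimes\K$, Lemma \ref{her} and Theorem \ref{honest} apply again.

Finally, equivalent pairs induce Morita equivalent partial actions. Consider an inclusion $(B_1,I_1)\subseteq(B_2,I_2)$ as in the definition, and let $f$ and $z$ be the supports of $B_1$ and $I_2$. Then $I_1$ is full and hereditary in $I_2$, with support $fz$, and $\beta(f)=f\otimes 1$. The formula of Proposition \ref{induced} shows that $I_1$ is a full subsystem of $I_2$.
\end{proof}

\section{Partial crossed products}

A partial crossed product by a group is Morita equivalent to the crossed product of the enveloping action \cite{abadie,dok}, and the same holds for partial smash products \cite{AB}. Here we must first construct the partial crossed product.

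Let $(A,\delta)$ be a partial action with domain $E$. Represent $A^{**}$ normally and faithfully on a Hilbert space $\HH_A$, so that $N$ acts on $\HH_A\otimes L$; we treat this space as a single leg. Identify $A$ with $\varphi(A)$, $A\otimes S$ with its image under $\Phi$, and $\hS$ with $1\otimes\hS$. The unitary $\VV=1\otimes V$ satisfies $\beta(n)=\VV(n\otimes 1)\VV^*$. Define
\[
A\rtimes\G=[(\id\otimes\omega)(\VV^*y):y\in E,\ \omega\in M_*].
\]
For a group, these are the integrals of sections of $(D_g)$ in the regular representation.

\begin{prop}\label{algebra}
$A\rtimes\G$ is a $C^*$-algebra, on which $A$ acts nondegenerately by multipliers.
\end{prop}

\begin{proof}
Write $C=A\rtimes\G$. In $(A\otimes S\otimes S)^{**}$ consider
\[
F=[(1\otimes S\otimes S)\,(\id\otimes\Delta)(E^*)\,(\delta\otimes\id)(E)].
\]
Axiom (iii) and $E^*\delta(A)\subseteq E^*$ give $F\subseteq A\otimes S\otimes S$. The projection $\delta(1)\otimes 1$ is a right unit for $F$, so $F\subseteq E^*\otimes S$. By Lemma \ref{standard}(c), the image of $F$ under $\id\otimes\id\otimes\epsilon$ spans $[(1\otimes S)E^*\delta(A)]=E^*$. By (\ref{slice}), the slices of $F$ in the third leg therefore span $E^*$. By Lemma \ref{standard}(b), under our identifications we may replace $\delta$ by $\beta$ in the definition of $F$.

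From $V_{23}\VV_{12}V_{23}^*=\VV_{12}\VV_{13}$ we get $\VV_{12}V_{23}^*\VV_{13}^*=V_{23}^*\VV_{12}$. Hence, for $y,z\in E$,
\[
y_{12}^*\VV_{12}\,V_{23}^*\,\VV_{13}^*z_{13}=V_{23}^*\,(\id\otimes\Delta)(y^*)\,(\beta\otimes\id)(z)\,\VV_{12}.
\]
Take the closed span of all slices in the legs $2$ and $3$. On the left side we may multiply by $S_3$ on the left and by $\K_2$ on the right. By (\ref{reg}) this replaces $V_{23}^*$ by $\K_2S_3$, and we obtain $[C^*C]$. On the right side $V_{23}^*$ is absorbed by the functional, and we obtain the slices of $F\VV_{12}$. These span the same space as the slices of $E^*\VV$, namely $C^*$. Thus $[C^*C]=C^*$, which implies $C=C^*=[CC]$.

The last assertion follows from $[E(A\otimes 1)]=E$, which gives $[CA]=C$.
\end{proof}

Recall that the reduced crossed product of a $\G$-algebra is $B\rtimes_r\G=[\beta(B)(1\otimes\hS)]\subseteq\Mu(B\otimes\K)$.

\begin{lemma}\label{corners}
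(a) If $A_1$ is a full subsystem of $A_2$, then $A_1\rtimes\G$ is a full hereditary subalgebra of $A_2\rtimes\G$.\\
(b) If $I$ is an ideal of a $\G$-algebra $B$, then $I\rtimes\G$ is isomorphic to the hereditary subalgebra $[I(B\rtimes_r\G)I]$. This subalgebra is full if $(B,I)$ is admissible.
\end{lemma}

\begin{proof}
(a) Comparing supports, the domains are related by $E_1=[\delta(A_1)E_2(A_1\otimes 1)]$. Since $\VV^*\beta(a)=(a\otimes 1)\VV^*$, Lemma \ref{standard}(b) gives $A_1\rtimes\G=[A_1(A_2\rtimes\G)A_1]$. This is hereditary. It is full because $A_1$ is full in $A_2$, and $A_2$ acts nondegenerately.

(b) Replacing $B$ by its ideal $[M_*\hits I]$ does not change $[I(B\rtimes_r\G)I]$. So assume that the pair is admissible, and identify $B$ with its image in $N$ by Theorem \ref{honest}. The algebra $D=[B\hS]$ is then the image of $B\rtimes_r\G$ in $\Mu(I\otimes\K)$. This image is faithful. Indeed, every $x\in B\rtimes_r\G$ is fixed by $\beta_W$. So if $x$ annihilates $I\otimes\K$, it annihilates $[M_*\hits(I\otimes\K)]$, which is $B\otimes\K$ by Lemma \ref{stab}(b).

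As $E=[\beta(I)(I\otimes S)]$, the algebra $I\rtimes\G$ is spanned by the slices of $(I\otimes 1)\VV^*(I\otimes S)$. Hence $I\rtimes\G=[I\hS I]=[IDI]$. The ideal it generates is $[DID]=[\hS I\hS]$. This is spanned by the slices of
\[
[\VV(I\hS\otimes S)]=[\beta(I)\VV(\hS\otimes S)]=[\beta(I)(\hS\otimes S)],
\]
so it equals $[(M_*\hits I)\hS]=D$.
\end{proof}

Lemma \ref{corners} and the definition of Morita equivalence give the following result.

\begin{teo}\label{crossed}
If $(B,I)$ is a Morita enveloping action of $(A,\delta)$, then $A\rtimes\G$ is Morita equivalent to $B\rtimes_r\G$.
\end{teo}

Exel's original aim was to rebuild a $C^*$-algebra with a circle action from its fixed point algebra \cite{exel94}. For gradings by discrete groups this can be done after stabilization, by work of Exel, Quigg, Raeburn and Sehnem (see \cite{exel97,QR,book}). Open domains are what is needed to do the same for every compact quantum group, with no freeness assumption.

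\begin{cor}\label{structure}
Let a second countable compact quantum group act on a separable $C^*$-algebra $C$, by an injective coaction of its reduced algebra satisfying the density condition. Let $C_0$ be the fixed point algebra. Then the dual discrete quantum group $\G$ acts partially on $C_0\otimes\K(\ell^2)$, and there is an isomorphism
\[
C\otimes\K(\ell^2)\cong\big(C_0\otimes\K(\ell^2)\big)\rtimes\G
\]
which is the identity on $C_0\otimes\K(\ell^2)$.
\end{cor}

\begin{proof}
Let $B$ be the crossed product of $C$, with the dual action of $\G$. Let $e\in\Mu(B)$ be the projection of the trivial representation. By Baaj--Skandalis duality \cite[Th\'eor\`eme 7.5]{BS}, $B\rtimes_r\G\cong C\otimes\K$, and $e$ corresponds to $1\otimes e_0$ with $e_0$ of rank one. So $e(B\rtimes_r\G)e\cong C$, with $eBe$ corresponding to $C_0$.

Put $I=[BeB]$, and give $I'=I\otimes\K(\ell^2)$ the partial action induced from $B\otimes\K(\ell^2)$. The projection $e$ is full in $\Mu(I)$ and $I$ is separable. By \cite[Lemma 2.5]{brown}, there is $v\in\Mu(I')$ with $v^*v=1$ and $vv^*=e\otimes 1$. Since $eI=eB$, Lemma \ref{corners}(b) gives $(e\otimes 1)(I'\rtimes\G)(e\otimes 1)\cong C\otimes\K(\ell^2)$. Conjugation by $v$ maps $I'\rtimes\G$ onto this corner and $I'$ onto $C_0\otimes\K(\ell^2)$. Transport the partial action along the latter map.
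\end{proof}

\section{Enveloping coactions}

A rational action of a connected algebraic group is birational to a regular one \cite{weil}. If the group is linear, the regular action can be realized in the projective space of a representation \cite{sumihiro}. Actions on central simple algebras were studied from this point of view in \cite{RV}. For Hopf algebras, S. Skryabin \cite{skryabin} describes homogeneous spaces by invariant subalgebras of the quotient ring, and remarks that they probably do not always have quasiprojective models. We show that birational coactions on division algebras have models in Grassmannians.

In this section $H$ is a Hopf algebra over a field $k$, and tensor products are algebraic. Let $Q$ be a division algebra over $k$. {\it We assume that $Q\otimes H$ and $Q\otimes H\otimes H$ are left and right Ore domains}, and call their division algebras of fractions $Q_1$ and $Q_2$. This holds for every $Q$ if, for instance, $H=\mathcal{O}_q(GL_n)$, or $H=\mathcal{U}(\mathfrak g)$ with $\dim\mathfrak g<\infty$. Clearing denominators shows that $Q_1\otimes H\subseteq Q_2$, with $Q_1$ in the first two legs.

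If $\delta:Q\to Q_1$ is a unital algebra map, then $\delta\otimes\id$ and $\id\otimes\Delta$ are injective on $Q\otimes H$. So they extend to maps $Q_1\to Q_2$. We abbreviate the second one to $\Delta$.

\begin{defi}
A birational coaction of $H$ on $Q$ is a unital algebra map $\delta:Q\to Q_1$ such that $(\delta\otimes\id)\delta=\Delta\delta$.
\end{defi}

No counit axiom is imposed. A {\it corepresentation matrix} is a matrix $u\in M_n(H)$ with $\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}$ and $\epsilon(u)=1$. The antipode provides an inverse of $u$.

\begin{lemma}\label{disjoint}
If $t_1,\dots,t_m\in Q_1$ are left linearly independent over $Q$, then $\Delta(t_1),\dots,\Delta(t_m)$ are left linearly independent over $Q_1$.
\end{lemma}

\begin{proof}
Multiplying on the right by a common denominator, we may suppose that $t_j\in Q\otimes H$. Under the inclusion $Q\otimes H\subseteq Q_1\otimes H$ induced by $Q\subseteq Q_1$, the $t_j$ are independent over $Q_1$. The left $Q_1$-linear map $w\otimes h\mapsto\sum w(1\otimes h_{(1)})\otimes h_{(2)}$ of $Q_1\otimes H$ is bijective, with inverse given by the antipode, and it sends $t_j$ to $\Delta(t_j)$.
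\end{proof}

Fix $x\in Q$ and write $\delta(x)=a^{-1}b$, with $a,b\in Q\otimes H$. Choose a finite dimensional subcoalgebra with basis $c_1,\dots,c_m$ which contains the second legs of $a$ and $b$. Write $\Delta(c_i)=\sum_jw_{ij}\otimes c_j$. Then $u=w\oplus w$ is a corepresentation matrix. Define scalar columns $\lambda=(\epsilon(c),0)^T$ and $\mu=(0,\epsilon(c))^T$, so that $u\lambda=(c,0)^T$ and $u\mu=(0,c)^T$. Put
\[
t=u(\lambda\delta(x)-\mu),\qquad R=\{z\in Q^{2m}:zt=0\}.
\]
A row $z=(z',z'')$ lies in $R$ exactly when $(\sum z_i'\otimes c_i)\delta(x)=\sum z_i''\otimes c_i$. So $R$ is a nonzero left vector space over $Q$, and $zu\lambda\neq 0$ for every nonzero $z\in R$.

\begin{lemma}\label{relations}
(a) If $z\in R$, then $\delta(z)u^{-1}\in Q_1R$.\\
(b) Let $P\neq 0$ be a matrix with rows in $R$ such that $\delta(P)=gPu$, where $g$ is an invertible matrix over $Q_1$. Then $P\lambda\neq 0$ and $(P\lambda)x=P\mu$.
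\end{lemma}

\begin{proof}
(a) Let $u_2$ and $u_3$ be the copies of $u$ in the two legs $H$ of $Q_2$. Applying $\delta\otimes\id$ to $zt=0$ gives $\delta(z)u_3(\lambda\Delta\delta(x)-\mu)=0$. Since $\Delta(t)=u_2u_3(\lambda\Delta\delta(x)-\mu)$, this reads $(\delta(z)u^{-1})\Delta(t)=0$. By Lemma \ref{disjoint}, the left $Q_1$-linear relations among the entries of $\Delta(t)$ are spanned by $R$.

(b) We have $\delta(P\lambda)=gPu\lambda\neq 0$ and $\delta(P\lambda x-P\mu)=gPt=0$, and $\delta$ is injective.
\end{proof}

\begin{teo}\label{weil}
Let $\delta$ be a birational coaction of $H$ on $Q$.\\
(i) Suppose that $Q$ is finitely generated as a division algebra. Then it is generated by the entries of a rectangular matrix $Z$ such that
\[
\delta(Z)=(u_{11}+Zu_{21})^{-1}(u_{12}+Zu_{22}),
\]
where the $u_{ij}$ are the blocks of a corepresentation matrix of $H$.\\
(ii) Suppose that $H$ is pointed. Then $B=\{b\in Q:\delta(b)\in Q\otimes H\}$ is an $H$-comodule algebra under $\delta$, and $Q$ is its left division algebra of fractions.
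\end{teo}

\begin{proof}
(i) Given a generator $x$, let $P$ be the reduced echelon matrix whose rows are a basis of $R$. By Lemma \ref{relations}(a), $\delta(P)=gPu$ for a square matrix $g$ over $Q_1$. The pivot columns of $\delta(P)$ form an identity matrix, so $g$ is invertible. By Lemma \ref{relations}(b), $x$ belongs to the division algebra generated by the entries of $P$.

Take the direct sums of the matrices $P$, $g$ and $u$ over a finite set of generators. Permute the coordinates so that $P=(1\ \ Z)$. The equation $\delta(P)=gPu$ becomes
\[
1=g(u_{11}+Zu_{21}),\qquad \delta(Z)=g(u_{12}+Zu_{22}).
\]

(ii) Clearly $B$ is a subalgebra. For $b\in B$ we have $(\delta\otimes\id)\delta(b)=\Delta\delta(b)\in Q\otimes H\otimes H$, so $\delta(b)\in B\otimes H$. Applying $\epsilon$ to the last leg gives $\delta((\id\otimes\epsilon)\delta(b))=\delta(b)$, and so the coaction is counital.

Let $x\in Q$, with $u$, $\lambda$, $\mu$ and $R$ as above. Since $H$ is pointed, after a change of basis over $k$ the matrix $u$ is upper triangular with grouplike diagonal entries. Let $z$ be the last row of the reduced echelon basis of $R$, with pivot in column $j$. The row $\delta(z)u^{-1}$ lies in $Q_1R$, vanishes before column $j$, and has the entry $u_{jj}^{-1}$ in that column. Hence it equals $u_{jj}^{-1}z$. So $\delta(z)=u_{jj}^{-1}zu$, and the entries of $z$ lie in $B$. Lemma \ref{relations}(b) gives $x=(z\lambda)^{-1}(z\mu)$.
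\end{proof}

Let $k$ be algebraically closed, $H=\mathcal{O}(G)$ for a connected linear algebraic group $G$, and $Q=k(Y)$ for an irreducible variety $Y$. Then $Z$ defines an equivariant birational map from $Y$ onto a $G$-stable subvariety of a Grassmannian, and (i) is Weil's theorem with a projective model. Part (ii) needs its hypothesis: for the M\"obius action of $SL_2$ on $k(x)$ one has $B=k$.

\end{document}
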